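\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global Solutions for Gaseous Stars]{Global Solutions of the Compressible Euler-Poisson Equations for Gaseous Stars below the Energy-Critical Exponent and beyond the Critical Mass}
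\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global spherically symmetric solutions of the Euler-Poisson equations for a self-gravitating polytropic gas in $\R^n$, $n\ge3$. For general data, the existing theory requires $\gamma>\frac{2n}{n+2}$, together with a bound on the mass when $\gamma\le\frac{2(n-1)}{n}$. We go beyond both restrictions. First, we construct global finite-energy solutions without concentration for $\gamma\ge\frac{2n-1}{n+2}$, hence for every $\gamma>1$ in three dimensions, under an explicit scale-invariant condition on the mass in which the energy plays no role. Second, allowing a growing point mass at the origin, we construct global entropy solutions with no bound on the mass or the energy. This is done for all data if $\gamma<\frac{2n-1}{n+2}$, and for every $\gamma<\frac{2(n-1)}{n}$ if an arbitrarily small point mass is present initially. For $n=3$ and $\gamma<\frac65$, it is also done for a dense set of finite-energy data, for which a delta measure forms immediately. The proofs use entropy inequalities whose generating functions depend on the radius and on the enclosed mass.
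\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper treats the global existence of spherically symmetric solutions of the compressible Euler-Poisson equations (CEPEs) for gaseous stars:
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\operatorname{div}\M=0,\\
\partial_t\M+\operatorname{div}\big(\frac{\M\otimes\M}{\rho}\big)+\nabla p+\rho\nabla\Phi=\mathbf 0,\\
\Delta\Phi=\rho,
\end{cases}
\qquad t>0,\quad \mathbf x\in\R^n,\quad n\ge3.
\end{equation}
The unknowns are the density $\rho$, the momentum $\M$, and the gravitational potential $\Phi$, which vanishes at infinity. The pressure is $p=a_0\rho^\gamma$ with $\gamma>1$, normalized by $a_0=\frac{(\gamma-1)^2}{4\gamma}$. For $\rho=\rho(t,r)$ and $\M=\rho u(t,r)\frac{\mathbf x}{r}$ with $r=|\mathbf x|$, the Cauchy problem reads
\begin{equation}\label{radial}
\begin{cases}
\rho_t+(\rho u)_r+\frac{n-1}{r}\rho u=0,\\
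(\rho u)_t+(\rho u^2+p)_r+\frac{n-1}{r}\rho u^2+\rho\Phi_r=0,\\
(r^{n-1}\Phi_r)_r=r^{n-1}\rho,
\end{cases}
\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}

The system is invariant under the scaling in which $r$, $\rho$, and $u$ are multiplied by $\xi$, $\xi^{-\frac{2}{2-\gamma}}$, and $\xi^{-\frac{\gamma-1}{2-\gamma}}$. This scaling preserves the luminosity (the energy flux through a sphere), the energy, and the mass at the respective exponents
\[
\gamma_L:=\frac{2n-1}{n+2}\ <\ \gamma_E:=\frac{2n}{n+2}\ <\ \gamma_M:=\frac{2(n-1)}{n}.
\]
For $n=3$, these are $1$, $\frac65$, and $\frac43$.

Chen-He-Wang-Yuan \cite{CHWY} constructed global finite-energy solutions of \eqref{radial} for all finite-energy data of finite mass when $\gamma>\gamma_M$. For $\gamma\in(\gamma_E,\gamma_M]$, they did so when the mass is below a critical value determined by the initial energy. Cheng-Cheng-Lin \cite{CCL} raised this threshold to the one given by the Lane-Emden stars. General pressure laws were treated by Chen-Huang-Li-Wang-Wang \cite{CHLWW}, and Riesz potentials by Carrillo-Charles-Chen-Yuan \cite{CCCY}. In all these works the gravitational energy is controlled by the mass and the internal energy. This is impossible for $\gamma<\gamma_E$, and the resulting estimate does not close for large mass. In \cite[\S2]{CHWY}, the condition $\gamma>\gamma_E$ is regarded as necessary, and the question is raised whether a delta measure can form when the mass condition fails.

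Outside this range, the known results concern exterior domains or special flows. Weak solutions outside a solid ball were obtained by Makino \cite{Makino} and Xiao \cite{Xiao}, and global smooth expanding solutions of small density by Had\v zi\'c-Jang \cite{HJ}. Collapsing solutions were constructed by Goldreich-Weber \cite{GW}, Guo-Had\v zi\'c-Jang \cite{GHJ}, Guo-Had\v zi\'c-Jang-Schrecker \cite{GHJS}, and, for white dwarfs, Chen-Lin \cite{CL}. In the solutions of \cite{GHJ}, the origin absorbs mass continuously, as in the accretion models of Bondi \cite{Bondi} and Shu \cite{Shu}. For related work on mass at the origin, see \cite{NR} and, for pressureless flow, \cite{CHT}. We know of no existence theory for general data of \eqref{radial} that allows such absorption.

We prove two main theorems. The first gives finite-energy solutions without concentration for $\gamma\ge\gamma_L$, which is the whole range $\gamma>1$ when $n=3$. The critical mass is now determined by a weighted supremum of the initial density and inward velocity. The second removes the bound on the mass, in a class of entropy solutions in which the origin may absorb mass but never emits it. The main points of the proofs are the following.

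\begin{enumerate}
\item[(i)] We approximate \eqref{radial} by an inviscid problem on the whole line, in which a small ball around the origin is replaced by a pipe of constant cross-section. Its solutions satisfy entropy inequalities whose generating functions may depend on the radius and on the enclosed mass (Lemma \ref{lem:approx}).

\item[(ii)] For $\gamma<\gamma_E$, the energy does not prevent a focusing wave from triggering a collapse at small scales. We show that a lower bound on the incoming Riemann invariant and an upper bound on the enclosed mass propagate each other (Lemma \ref{lem:subJeans}). No bound on the outgoing Riemann invariant is needed. Invariant regions depending on the space variable were used for flows without gravity by Tsuge \cite{Tsuge} and Huang-Li-Yuan \cite{HLY}.

\item[(iii)] During a collapse, the kinetic and gravitational energies may both become infinite. We estimate only the part of the outgoing kinetic energy that exceeds a fixed fraction of the local binding energy. This quantity can be produced only where both the density and the enclosed mass are below their Jeans values. Its production per unit mass is therefore bounded by a power of the enclosed mass alone (Lemma \ref{lem:prod}).

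\item[(iv)] This one-sided bound suffices for all the local estimates required by the compensated compactness framework of Chen-Perepelitsa \cite{CP}. It also yields the local energy inequality in the limit (Lemmas \ref{lem:dens}--\ref{lem:vel}).
\end{enumerate}

One natural statement is not reached. For $\gamma_L\le\gamma\le\gamma_M$, and in particular for $n=3$ and $\gamma\le\frac43$, we do not prove global existence for \emph{all} large data without an initial point mass; see Remark \ref{rem:open}.

The definitions and main theorems are given in \S2. The approximate solutions and their basic estimates are obtained in \S3, their compactness in \S4, and the theorems in \S5. Appendix A states the results taken from the literature. We write $y_\pm=\max\{\pm y,0\}$ and denote by $\omega_n$ the area of the unit sphere in $\R^n$. Since \cite{CHWY} imposes no restriction on the data when $\gamma>\gamma_M$, we assume throughout that $1<\gamma\le\gamma_M$.

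\section{Mathematical Problem and Main Theorems}

Set $\theta=\frac{\gamma-1}{2}\in(0,\frac12)$, $c=\rho^\theta$, and $v=u+cs$ for $s\in[-1,1]$, with $u=0$ where $\rho=0$. Let $\av{\cdot}$ be the average in $s$ with respect to the probability density proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. The weak entropy pairs of isentropic gas dynamics are (see \cite{LPT})
\[
\eta^\psi=\rho\av{\psi(v)},\qquad q^\psi=\rho\av{(u+\theta cs)\psi(v)}.
\]
Since $\av{s^2}=\frac\theta\gamma$, we have $p=\theta\rho c^2\av{s^2}$. The choice $\psi=\frac12v^2$ gives the mechanical energy $\eta^*=\frac12\rho u^2+\frac{p}{\gamma-1}$.

We allow an initial point mass $\omega_n\mu_0\ge0$ at the origin and always assume that
\begin{equation}\label{data}
0<\fm:=\mu_0+\int_0^\infty\rho_0\,r^{n-1}\dd r<\infty,\qquad
E_0:=\omega_n\int_0^\infty\eta^*(\rho_0,u_0)\,r^{n-1}\dd r<\infty.
\end{equation}
The total mass is $M=\omega_n\fm$. The data of \cite{CHWY} are those with $\mu_0=0$.

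\begin{definition}\label{def:entropy}
A triple $(\rho,u,\mu)$ with $\rho\ge0$ is a global \emph{entropy solution} of \eqref{radial} if the following hold:
\begin{enumerate}
\item[(i)] For all $T,d>0$, $\eta^*\in L^\infty(0,T;L^1((d,\infty);r^{n-1}{\rm d}r))$. Moreover, $\rho|u|^3+\rho^{\gamma+1}$ is locally integrable in $[0,\infty)\times(0,\infty)$.
\item[(ii)] The function $\mu(t)$ is nondecreasing and right-continuous, with $\mu(0)=\mu_0$. The enclosed mass
\[
x(t,r):=\mu(t)+\int_0^r\rho(t,z)z^{n-1}\dd z
\]
is continuous for $r>0$, $x(t,\infty)=\fm$, and $\Phi_r=x\,r^{1-n}$. Thus $\Delta\Phi=\rho+\omega_n\mu(t)\delta_{\mathbf 0}$ in $\R^n$.
\item[(iii)] For every convex $\psi\in C^1(\R)$ with bounded derivative and every nonnegative $\varphi\in C_0^1([0,\infty)\times(0,\infty))$,
\begin{equation}\label{entropy}
\iint\big(\eta^\psi\varphi_t+q^\psi\varphi_r+S^\psi\varphi\big)r^{n-1}\dd r\dd t+\int\eta^\psi(\rho_0,u_0)\varphi(0,r)\,r^{n-1}\dd r\ge0,
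\end{equation}
where $S^\psi=\frac{n-1}{r}\theta\rho c\av{s(\psi(v)-u\psi'(v))}-\rho\Phi_r\av{\psi'(v)}$.
\end{enumerate}
\end{definition}

For $\psi=\pm1$ and $\psi=\pm v$, \eqref{entropy} is the weak form of \eqref{radial} in $r>0$. For $\psi=\frac12v^2$, it is called the \emph{local energy inequality}.

When there is no point mass, we denote the kinetic, internal, and gravitational energies by
\[
\cT=\frac12\int_{\R^n}\rho u^2\dd\mathbf x,\qquad \cU=\int_{\R^n}\frac{p}{\gamma-1}\dd\mathbf x,\qquad \cW=\frac12\int_{\R^n}|\nabla\Phi|^2\dd\mathbf x=\frac{\omega_n}{2}\int_0^\infty x^2r^{1-n}\dd r.
\]
The subscript $0$ indicates initial values, and $\cE_0:=E_0-\cW_0$. The next definition is that of \cite{CHWY} for spherically symmetric solutions.

\begin{definition}\label{def:finite}
Let $\mu_0=0$ and $\cW_0<\infty$. A global \emph{finite-energy solution} is a spherically symmetric weak solution of the Cauchy problem for \eqref{EP} in $[0,\infty)\times\R^n$, the origin included, such that
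\[
\esssup_{t>0}\,(\cT+\cU+\cW)(t)<\infty,\qquad (\cT+\cU-\cW)(t)\le\cE_0\quad\text{for a.e. }t>0.
\]
In the weak form, the force term is integrated first over the spheres $|\mathbf x|=r$.
\end{definition}

Define
\begin{equation}\label{L0}
\vk:=\frac{\theta}{1+3\theta}=\frac{\gamma-1}{3\gamma-1},\qquad
L_0:=\esssup_{r>0}\ r^{n-1}\big(\rho_0^\theta+(u_0)_-\big)^{1/\vk}.
\end{equation}
The quantity $L_0$ scales like a luminosity. For $\gamma\ge\gamma_E$, set $\beta=\frac{n-2}{n(\gamma-1)}\ge1$, and let $B_M$ be the least constant such that
\begin{equation}\label{HLS}
\cW(\varrho)\le B_M\,\cU(\varrho)^\beta\qquad\text{for all radial $\varrho\ge0$ of mass at most $M$}.
\end{equation}
It is finite by the Sobolev and H\"older inequalities. For $\beta>1$, set $W_*=(\beta^\beta B_M)^{-\frac1{\beta-1}}$.

\begin{theorem}[Main Theorem I: Finite-energy solutions]\label{thm:I}
Let \eqref{data} hold with $\mu_0=0$, and assume one of the following:
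\begin{enumerate}
\item[(a)] $\gamma\ge\gamma_L$ {\rm(}no restriction if $n=3${\rm)}, $L_0<\infty$, and
\begin{equation}\label{small}
\fm^{(n+2)(\gamma-\gamma_L)}\,L_0^{\,n(\gamma_M-\gamma)}\le\Big(\frac{\vk^2}{3}\Big)^{1+3n\theta};
\end{equation}
\item[(b)] $\gamma_E\le\gamma<\gamma_M$, $\cE_0<(\beta-1)W_*$, and $\cW_0<W_*$; or $\gamma=\gamma_M$ and $B_M<1$.
\end{enumerate}
Then there exists a global finite-energy solution. It is also an entropy solution with $\mu\equiv0$.
\end{theorem}

\begin{remark}
For $n=3$, \eqref{small} is a critical-mass condition $M\le C_\gamma L_0^{-\frac{4-3\gamma}{5(\gamma-1)}}$, valid for all $\gamma\in(1,\frac43]$. It requires neither regularity nor expansion of the data. The outward velocity is unrestricted, so $E_0$ may be arbitrarily large. Hence (a) admits new data also for $\gamma\in(\frac65,\frac43)$.
\end{remark}

\begin{remark}
For $\gamma\in(\gamma_E,\gamma_M)$, the mass condition of \cite{CHWY} is $E_0<(\beta-1)W_*$ with $B_M$ replaced by an upper bound, and it implies (b). The same holds for $\gamma=\gamma_M$. Condition (b) is the potential-well condition used in \cite{CCL}. In (b), we claim as new only the endpoint $\gamma=\gamma_E$, at which $\cW$ is not weakly continuous, and the inequalities \eqref{entropy}.
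\end{remark}

For $\gamma<\gamma_M$, set
\[
\delta:=2(n-1)-n\gamma>0,\qquad \nu:=\frac{2\gamma-1}{\delta}.
\]
Then $\nu<1$ if and only if $\gamma<\gamma_L$.

\begin{theorem}[Main Theorem II: Entropy solutions of arbitrary mass]\label{thm:II}
Let $1<\gamma<\gamma_M$, let \eqref{data} hold, and assume one of the following:
\begin{enumerate}
\item[(a)] $\gamma<\gamma_L$;
\item[(b)] $\mu_0>0$;
\item[(c)] $n=3$, $\gamma<\frac65$, $\mu_0=0$, and, for some $r_1>0$ and $\Lambda:=\frac{8(4-3\gamma)}{\gamma-1}$,
\begin{equation}\label{cusp}
\rho_0\ge\Lambda r^{-\frac{2}{2-\gamma}},\qquad u_0+\rho_0^\theta\le-r^{-\frac{\gamma-1}{2-\gamma}}\qquad\text{for }0<r<r_1.
\end{equation}
\end{enumerate}
Set $x_*=\mu_0$ in cases {\rm(a)--(b)} and $x_*=\int_0^{r_1}\rho_0r^2\dd r$ in case {\rm(c)}. Then there exists a global entropy solution that satisfies the local energy inequality and, for a.e. $t>0$,
\begin{equation}\label{Hbound}
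\int_0^\infty\Big\langle\Big(v_+^2-\frac{x}{(n-2)r^{n-2}}\Big)_+\Big\rangle\rho\,r^{n-1}\dd r\le\frac{2E_0}{\omega_n}+C_{n,\gamma}\,t\int_{x_*}^{\fm}y^{-\nu}\dd y.
\end{equation}
In case {\rm(c)}, a delta measure forms immediately: $\mu(t)\ge\min\{x_*,t^{4-3\gamma}\}$ for all $t>0$.
\end{theorem}

\begin{remark}
Case (a) is nonempty for $n\ge4$ and imposes nothing on the data beyond \eqref{data}. In case (b), $\mu_0$ may be as small as we like. For $\gamma<\frac65$, the core defined by equality in \eqref{cusp} has finite mass and energy, and both tend to zero with $r_1$. Thus any data of \cite{CHWY} can be brought into case (c) by an arbitrarily small change in an arbitrarily small ball. In particular, for $n=3$ and $\gamma<\frac65$, concentration can occur with arbitrarily small mass and energy.
\end{remark}

The following consequence of the classical virial identity ({\it cf.} \cite{DLYY,CCL}) shows that Theorem \ref{thm:II}(a) is false in the class of Definition \ref{def:finite}. It also shows that, for $n\ge4$, no smallness condition on $M$ and $E_0$ alone can replace \eqref{small} below $\gamma_E$.

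\begin{proposition}\label{prop:non}
Let $n\ge4$, $\mu_0=0$, $\cW_0<\infty$, $\int\rho_0|\mathbf x|^2\dd\mathbf x<\infty$, and $\cE_0<0$. Then no global finite-energy solution exists. If $\gamma<\gamma_E$, there are smooth compactly supported data of this kind with $M+E_0+\cW_0$ arbitrarily small.
\end{proposition}

\begin{remark}\label{rem:open}
For $\gamma_L\le\gamma<\gamma_M$, the right-hand side of \eqref{Hbound} diverges as $\mu_0\to0$, so we cannot pass to this limit in case (b). Global existence for all data with $\mu_0=0$ remains open for $\gamma_L\le\gamma\le\gamma_M$. We make no claim about uniqueness. Unlike \cite{CHWY}, we do not obtain the solutions as limits of the Navier-Stokes-Poisson equations.
\end{remark}

\section{Construction and Uniform Estimates of Approximate Solutions}

For $a\in(0,1)$ and $r\in\R$, set
\[
A(r)=\max\{r,a\}^{n-1},\qquad \alpha(r)=\frac{A'}{A}=\frac{n-1}{r}\one_{\{r>a\}},\qquad \phi(r)=\int_r^\infty\frac{{\rm d}z}{A(z)}.
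\]
On $[0,a^{-1}]\times\R$, consider
\begin{equation}\label{approx}
\begin{cases}
\rho_t+(\rho u)_r=-\alpha\rho u,\\
(\rho u)_t+(\rho u^2+p)_r=-\alpha\rho u^2-\rho g,
\end{cases}
\qquad x(t,r):=\fm_a-\int_r^\infty\rho A\dd z.
\end{equation}
The initial data $(\rho_0^a,u_0^a)$ equal $(\rho_0,u_0)$ on the set $\{a<r<a^{-1},\ \rho_0+|u_0|<a^{-1}\}$ and vanish elsewhere. We use two choices of $\fm_a$ and $g$:
\begin{align*}
&\text{(W)}\qquad \fm_a=\int_\R\rho_0^aA\dd r,\qquad g=\frac{x_+}{A}\ \text{ for } r>a,\qquad g=-F\ \text{ for } r\le a;\\
&\text{(D)}\qquad \fm_a=\fm+a,\qquad g=\frac{x_+}{A}\ \text{ for all } r.
\end{align*}
In (W), a large constant $F>0$ makes the pipe $\{r<a\}$ act as a wall; this is used for Theorem \ref{thm:I}. In (D), the pipe acts as a drain; this is used for Theorem \ref{thm:II}. At fixed $t$, we write ${\rm d}x$ for the measure $\rho A\dd r$ on $\R$. We omit the superscript $a$ on the solutions until the limit is taken.

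\subsection{Bounded approximate solutions}

For a function $\Psi(t,r,v)$, define
\begin{equation}\label{L}
\cL\Psi:=\big\langle\Psi_t+(u+\theta cs)\Psi_r-g\Psi_v+\alpha\theta cs\,(\Psi-u\Psi_v)\big\rangle.
\end{equation}

\begin{lemma}[Weighted entropy inequality]\label{lem:approx}
Problem \eqref{approx} has a bounded weak solution $(\rho,u)$ of compact support with the following property. For every locally Lipschitz $\Psi(t,r,v)$ that is convex in $v$,
\begin{equation}\label{master}
\int\av{\Psi}\dd x\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\cL\Psi\dd x\dd t
\end{equation}
for a.e. $t_1<t_2$, and also for $t_1=0$ and a.e. $t_2$.
\end{lemma}

\begin{proof}
There are three steps.

1. Fix $N>0$, and replace the factor $\alpha u$ in both source terms of \eqref{approx} by $\alpha u_N$, where $u_N=\max\{u,-N\}$. We solve this system by fractional steps, in the spirit of \cite{DCL}. On each interval $[kh,(k+1)h)$, solve the homogeneous system by Theorem \ref{thm:LPS}. At time $kh$, $k\ge1$, replace the weak left trace $(\rho,u)$ by
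\[
\big(\rho e^{-h\alpha u_N},\ u-hg\big),
\]
with $g$ computed from that trace. Each replacement increases $B=\sup(|u|+c)$ to at most $Be^{\theta hN\|\alpha\|_\infty}+h\|g\|_\infty$. Hence the resulting functions $U^h=(\rho,\rho u)$ have $|u|+c$ bounded uniformly in $h$. By the continuity equation, they have a common compact support.

For smooth convex $\psi$, the entropy $\eta^\psi$ is convex in $U$, so its integrals are weakly lower semicontinuous. Each replacement changes $\eta^\psi$ by $hS_N^\psi+O(h^2)$, where
\[
S_N^\psi=-\alpha u_N\rho\av{\psi+\theta cs\psi'}-\rho g\av{\psi'}.
\]
Therefore, with the initial data included,
\begin{equation}\label{split}
\partial_t\eta^\psi(U^h)+\partial_rq^\psi(U^h)\le\sum_{k\ge1}\delta_{t=kh}\big(hS_N^\psi(U^h(kh-))+O(h^2)\big).
\end{equation}
The right-hand side is a bounded measure, and the left-hand side is bounded in $W^{-1,\infty}$. So the left-hand side is a locally bounded measure, and it is precompact in $H^{-1}_{\rm loc}$ by Lemma \ref{lem:Murat}. By linearity, the same holds for $\psi\in C_0^2$. Theorem \ref{thm:CP} gives $U^h\to U$ a.e. along a subsequence.

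Let $\tilde U^h(t)=U^h(kh-)$ for $t\in[(k-1)h,kh)$. The homogeneous equations imply $\tilde U^h-U^h\rightharpoonup0$. The energy inequality implies $\int\eta^*(\tilde U^h)\dd r\le\int\eta^*(U^h)\dd r$ for a.e. $t$. Since $\eta^*$ is strictly convex, $\tilde U^h\to U$ in measure. We may therefore pass to the limit in \eqref{split} and obtain $\partial_t\eta^\psi+\partial_rq^\psi\le S_N^\psi$. By approximation, this holds for every convex $\psi$ and for Lipschitz test functions.

2. Multiplication by $A$ gives
\begin{equation}\label{ineqN}
\partial_t(A\eta^\psi)+\partial_r(Aq^\psi)\le A\rho\big(\cL\psi-\alpha(u_N-u)\av{\psi+\theta cs\psi'}\big),
\end{equation}
with equality for affine $\psi$. Mollify $\Psi$ in $v$ and write, for $|v|\le B$,
\[
\Psi(t,r,v)=\Psi(t,r,-B)+\Psi_v(t,r,-B)(v+B)+\int_{-B}^B\Psi_{vv}(t,r,k)(v-k)_+\dd k.
\]
Apply \eqref{ineqN} to $1$, $v+B$, and $(v-k)_+$, using the coefficients above, multiplied by a cut-off in $t$, as test functions. Then remove the mollification. This is legitimate because the derivatives of $\Psi$ converge boundedly a.e., and the distribution of $v$ has a density wherever $\rho>0$. We obtain \eqref{master} with $\cL\Psi$ replaced by
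\[
\cL\Psi-\alpha(u_N-u)\av{\Psi+\theta cs\Psi_v}.
\]
The added term is nonpositive if $\Psi\ge0$, since $\av{s\Psi_v}\ge0$ by convexity.

3. Let $K=k(t)A^{-\vk}$ with $k>0$, so that $K_r=-\vk\alpha K$. Then
\[
\cL(-v-K)_+=\Big\langle\one_{\{v<-K\}}\Big(g-K_t+\alpha\big(\vk K(u+\theta cs)-\theta cs(K+cs)\big)\Big)\Big\rangle.
\]
For $v<-K$, we have $u+\theta cs\le-K-(1-\theta)cs$. By the definition of $\vk$, the coefficient of $\alpha$ is then at most
\[
-\big(\vk K^2+2\vk(1+\theta)Kcs+\theta c^2s^2\big)\le-\Big(\vk-\frac{\vk^2(1+\theta)^2}{\theta}\Big)K^2=-(1-\theta)\vk^2K^2.
\]
Hence
\begin{equation}\label{zineq}
\cL(-v-K)_+\le\big(g-K_t-(1-\theta)\vk^2\alpha K^2\big)\av{\one_{\{v<-K\}}}.
\end{equation}
Take $k=k_0(1+t)$, with $k_0$ so large that $K_t\ge(\fm+1)/A\ge g$ and $K(0,\cdot)\ge|u_0^a|+(\rho_0^a)^\theta$. This choice does not depend on $N$. Step 2 and \eqref{zineq} give $u-c\ge-K$. If $N\ge\sup K$, then $u_N=u$, and the lemma follows.
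\end{proof}

By the continuity equation, $x$ is Lipschitz, with $x_t=-\rho uA$ and $x_r=\rho A$. Moreover, $x(t,-\infty)=0$ in case (W), and $x\ge\mu_0+a$ in case (D). We may thus let $\Psi$ depend on $x$. Since $x_t+(u+\theta cs)x_r=\theta cs\rho A$, this adds the term
\begin{equation}\label{xterm}
\theta c\rho A\av{s\Psi_x}
\end{equation}
to \eqref{L}, with $\Psi_t$ and $\Psi_r$ now taken at fixed $x$.

\subsection{Estimates for Theorem \ref{thm:I}}

In this subsection we use (W). Set
\[
E^a(t)=\omega_n\int\big(\tfrac12\av{v^2}+F(a-r)_+\big)\dd x,\qquad \cW^a(t)=\frac{\omega_n}{2}\int_a^\infty x^2r^{1-n}\dd r,
\]
and $\cE_0^a=E^a(0)-\cW^a(0)$. By monotone convergence, $\cE_0^a\to\cE_0$ as $a\to0$.

\begin{lemma}[Energy inequality]\label{lem:energy}
For a.e. $t$, $E^a(t)-\cW^a(t)\le\cE_0^a$. For fixed $a$, $\sup_tx(t,a)\to0$ as $F\to\infty$.
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{PsiE}
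\Psi_E=\tfrac12v^2-x\phi(\max\{r,a\})+F(a-r)_+.
\end{equation}
Then $\partial_r\Psi_E=g$, the function $\partial_x\Psi_E$ does not depend on $s$, and $\frac12v^2-uv$ is even in $s$. Thus $\cL\Psi_E=0$. By Fubini's theorem, $\omega_n\int x\phi(\max\{r,a\})\dd x=\cW^a$, and the first claim follows from \eqref{master}.

Since $\cW^a\le C_a$, we have $E^a\le C_a$ independently of $F$. Splitting the pipe at $a-\ell$ gives $x(t,a)\le C_a\big(\ell^{1-1/\gamma}+(F\ell)^{-1}\big)$. Take $\ell=F^{-1/2}$.
\end{proof}

In case (a) of Theorem \ref{thm:I}, define
\[
K=\Big(\frac{L_0}{A}\Big)^{\vk},\qquad X(r)=\int_0^r(L_0z^{1-n})^{\vk/\theta}z^{n-1}\dd z.
\]
From now on, $F$ is so large that $x(t,a)\le a^n$ and, in case (a), also $x(t,a)\le X(a)$.

\begin{lemma}[Incoming Riemann invariant and enclosed mass]\label{lem:subJeans}
In case {\rm(a)} of Theorem {\rm\ref{thm:I}},
\[
u-c\ge-K\quad\text{a.e.},\qquad x\le2X\quad\text{for }r\ge a.
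\]
Consequently, $x^2r^{1-n}\le C\min\{1,r^{1-n}\}$ for $r\ge a$, and $E^a+\cW^a\le C$, uniformly in $t$ and $a$.
\end{lemma}

\begin{proof}
1. Let $r\ge a$. The integrand defining $X$ is increasing, so $X\le K^{1/\theta}r^n$. Set
\[
\sigma=\frac{(n+2)(\gamma-\gamma_L)}{1+3n\theta}\in[0,1),\qquad \tau=\frac{n(\gamma_M-\gamma)}{1+3n\theta}.
\]
These numbers satisfy $\frac{1-\sigma}{\theta}=2+\tau(3+\frac1\theta)$ and $n(1-\sigma)=n-2+\tau(n-1)$. Since $L_0=K^{3+1/\theta}r^{n-1}$, condition \eqref{small} yields
\begin{equation}\label{gsmall}
\min\{\fm,3X\}\le3\fm^\sigma(K^{1/\theta}r^n)^{1-\sigma}=3\fm^\sigma L_0^\tau K^2r^{n-2}\le\vk^2K^2r^{n-2}.
\end{equation}

2. By \eqref{L0}, $u-c\ge-K$ and $x\le X$ at $t=0$. Let $t_0\le a^{-1}$ be maximal such that $x\le3X$ on $[0,t_0]\times[a,\infty)$. On this set, \eqref{gsmall} and $(1-\theta)(n-1)\ge1$ give
\[
g\le\frac{\vk^2K^2}{r}\le(1-\theta)\vk^2\alpha K^2.
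\]
For $r<a$, we have $g<0$. Hence \eqref{master} and \eqref{zineq} imply $u-c\ge-K$ for $t\le t_0$.

3. The function $\rho\mapsto\rho(K-\rho^\theta)$ is concave. It vanishes at $\rho=K^{1/\theta}$, where its slope is $-\theta K$. Thus, for $t\le t_0$ and $r>a$,
\[
x_t=-\rho uA\le\rho(K-\rho^\theta)A\le-\theta K(\rho-K^{1/\theta})A=-\theta K\,(x-X)_r.
\]
So the Lipschitz function $x-X$ is nonincreasing along the curves $\dot r=\theta K(r)$. Each such curve issues from $t=0$ or from $r=a$. It follows that $x\le X+\sup_tx(t,a)\le2X$. Since $x$ is Lipschitz and $X\ge X(a)>0$, we conclude that $t_0=a^{-1}$.

Finally, \eqref{gsmall} gives $x^2r^{1-n}\le2K^{2+1/\theta}r^{n-1}=2L_0/K$, which is bounded for $r\le1$. Also $x\le\fm$. This bounds $\cW^a$ and shows that $\cW_0<\infty$. Lemma \ref{lem:energy} then bounds $E^a$.
\end{proof}

The next lemma is the continuity argument of \cite{CHWY,CCL}, with a localization that covers $\gamma=\gamma_E$.

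\begin{lemma}[Potential well]\label{lem:well}
In case {\rm(b)} of Theorem {\rm\ref{thm:I}}, $E^a+\cW^a\le C$ uniformly in $t$ and small $a$. Moreover, for a.e. $t$ and all $d>a$,
\begin{equation}\label{core}
\frac{\omega_n}{2}\int_a^dx^2r^{1-n}\dd r\le\cU(\rho\one_{(a,d)})+Ca^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $x^2\le(x-x(t,a))^2+2\fm a^n$ for $r>a$. By \eqref{HLS}, for $a<d\le\infty$,
\begin{equation}\label{core2}
\frac{\omega_n}{2}\int_a^dx^2r^{1-n}\dd r\le B_M\,\cU(\rho\one_{(a,d)})^\beta+Ca^2.
\end{equation}
If $\beta=1$, both claims follow from $B_M<1$ and Lemma \ref{lem:energy}.

Let $\beta>1$ and $G(W)=(W/B_M)^{1/\beta}-W$, so that $G(W_*)=(\beta-1)W_*$. By Lemma \ref{lem:energy} and \eqref{core2} with $d=\infty$, we have $G(\cW^a(t))\le\cE_0+o(1)$ as $a\to0$, uniformly in $t$. Hence the continuous function $\cW^a$ never reaches $W_*$, and $E^a\le\cE_0^a+W_*\le\beta W_*$ for small $a$. Since $B_MU^\beta\le U$ for $0\le U\le\beta W_*$, \eqref{core} follows from \eqref{core2}.
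\end{proof}

\subsection{Estimates for Theorem \ref{thm:II}}

In this subsection we use (D) and assume $\gamma<\gamma_M$. For $j\in\{1,2\}$ and $b\in\R$, set
\[
h=jx\phi-b,\qquad \Psi_{j,b}=(v_+^2-h)_+.
\]
This function is convex and nondecreasing in $v$. Note that $\sqrt{2x\phi}$ is the escape speed from the enclosed mass.

\begin{lemma}[Production of outgoing energy]\label{lem:prod}
\leavevmode
\begin{enumerate}
\item[(i)] Where $h>0$, we have $\cL\Psi_{j,b}\le Cx^{-\nu}$. Moreover, $\cL\Psi_{j,b}\le0$ there unless $u+c>0$ and $h\le Cx^{-2(\gamma-1)/\delta}$. The constant $C$ depends only on $(n,\gamma)$.
\item[(ii)] Let $\ve\in(0,1]$ and $f(x)=2-(\frac{x}{\fm+1})^\ve$. Then
\[
\cL(f\Psi_{2,b})\le Cx^{-\nu-C_1\ve}\one_{\{u+c>0\}},
\]
where $C_1$ depends only on $(n,\gamma)$, and $C$ does not depend on $a$ or $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are three steps.

1. Let $\ve\ge0$, and suppose that
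\begin{equation}\label{Jeans}
x\le Cc^2r^{n-2},\qquad \rho r^2\le Cx^{-\ve}c^2.
\end{equation}
Since $c^2=\rho^{\gamma-1}$, the second inequality gives $c^2\le C(x^\ve r^2)^{-\frac{\gamma-1}{2-\gamma}}$. The first then gives $x^{2-\gamma+\ve(\gamma-1)}\le Cr^\delta$. Therefore
\begin{equation}\label{Jeans2}
c^2\le Cx^{-\frac{2(\gamma-1)}{\delta}-C_1\ve},\qquad \frac{c^3}{r}\le Cx^{-\nu-C_1\ve}.
\end{equation}

2. Let $h>0$, $\Psi=\Psi_{j,b}$, and $\chi=\one_{\{v>\sqrt h\}}$. Then
\[
\Psi_r=jg\chi,\qquad\Psi_x=-j\phi\chi,\qquad\Psi_v=2v\chi,\qquad\Psi-u\Psi_v=(c^2s^2-u^2-h)\chi.
\]
Since $\chi$ is the indicator function of a half-line $\{s>s_0\}$, we have $0\le\av{s^3\chi}\le\av{s\chi}\le1$. Using $u+\theta cs=v-(1-\theta)cs$, $j\le2$, and \eqref{xterm}, we obtain
\begin{equation}\label{key}
\cL\Psi\le c\,\av{s\chi}\big(\alpha\theta(c^2-h)-j(1-\theta)g-j\theta\rho A\phi\big).
\end{equation}
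For $r>a$, we have $g=xr^{1-n}$ and $A\phi=\frac{r}{n-2}$. Thus the right-hand side of \eqref{key} is positive only if $r>a$, $u+c>0$, $c^2>h$, and \eqref{Jeans} holds with $\ve=0$. It is then at most $Cc^3/r$. Now (i) follows from \eqref{Jeans2}.

3. Let $\Psi=\Psi_{2,b}$. By \eqref{xterm},
\[
\cL(f\Psi)=f\cL\Psi+f'\theta c\rho A\av{s\Psi},
\]
and the last term is nonpositive. In view of (i), it remains to consider $h\le0$. There $\Psi=v_+^2-h$ and
\begin{equation}\label{Gamma}
\cL\Psi=-2g\av{v_-}+\alpha\theta c\,\Gamma,\qquad \Gamma:=\av{s(c^2s^2-u^2)\one_{\{cs>|u|\}}}\ge0.
\end{equation}
Here we have used that $s(c^2s^2-u^2)$ is odd in $s$. If $|u|\ge c$, then $\Gamma=0$ and there is nothing to prove.

Let $|u|<c$. Then $\Gamma\le2c\av{(cs-|u|)_+}=2c\min\av{v_\pm}$, while $c\av{s_+}\le\max\av{v_\pm}\le2c$. Hence $\Gamma\le C\av{v_+}\av{v_-}$. We also have $\av{v_+}^2\le C\av{sv_+^2}$. Indeed, for $u\le-\frac c2$, this is the Cauchy-Schwarz inequality, because $s\ge\frac12$ on $\{v>0\}$. For $-\frac c2\le u\le c$, both sides are comparable to $c^2$. Thus
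\[
\cL(f\Psi)\le f\av{v_-}\big(C\alpha c\av{v_+}-2g\big)-C^{-1}x^{\ve-1}c\rho A\av{v_+}^2.
\]
This is positive only if $r>a$,
\[
x\le Cc\av{v_+}r^{n-2},\qquad\text{and}\qquad\rho r^n\av{v_+}\le Cx^{1-\ve}c.
\]
The first of these inequalities and the product of the two give \eqref{Jeans}. Since $\cL(f\Psi)\le Cc^3/r$, (ii) follows from \eqref{Jeans2}.
\end{proof}

In case (c), the innermost mass moves inward and so produces nothing.

\begin{lemma}[Infall of the core]\label{lem:cusp}
In case {\rm(c)} of Theorem {\rm\ref{thm:II}}, $u+c<0$ a.e. on $\{\rho>0,\ x<x_*\}$, and $x(t,0)\ge\min\{x_*,t^{4-3\gamma}\}$.
\end{lemma}

\begin{proof}
Set $\lambda=\frac{\gamma-1}{4-3\gamma}=\frac8\Lambda<\frac12$, $V=x^{-\lambda}$, and $R=x^{1+2\lambda}$. Then $x=V^2R=V^{1/\theta}R^3$. Define
\[
\Psi_1=(v+V)_+,\qquad\Psi_2=\Big(r+tV-\frac R\Lambda\Big)_+,\qquad\Psi=(x_*-x)_+(\Psi_1+\Psi_2).
\]
We have $x(0,r)\ge\int_0^r\rho_0z^2\dd z$. Hence, on $\{\rho_0^a>0,\ x(0,\cdot)<x_*\}$, we have $r<r_1$ and $x\ge\Lambda r^{1/(1+2\lambda)}$. Together with \eqref{cusp}, this gives $\int\av\Psi\dd x=0$ at $t=0$.

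Next, $\cL\Psi_2\le(u+V)_+\le\av{\Psi_1}$, and $\cL\Psi_1=\av{\one_{\{v>-V\}}\Pi}$ with
\[
\Pi=\alpha\theta cs(cs+V)-g-\lambda\theta cs\,\rho A\frac Vx.
\]
We claim that $\Pi\le0$ if $s\ge0$ and $r\le2R/\Lambda$. This is clear for $r\le a$. For $r>a$, write $cs=Vy$ and $r=R\hat r$, so that $\hat r\le\frac\lambda4$ and $\rho\ge(Vy)^{1/\theta}$. Then
\[
\frac{r\Pi}{V^2}\le2\theta y(y+1)-\frac1{\hat r}-\lambda\theta y^{1+1/\theta}\hat r^3.
\]
Recall that $\theta<\frac1{10}$. If $y^2\le1/\hat r$, the second term dominates the first. Otherwise $y>1$ and $y^{1/\theta-1}\hat r^3\ge\hat r^{-3/2}\ge\frac4\lambda$, so the third term dominates the first. This proves the claim.

Let $C_a$ denote constants depending on the bounded solution under consideration, and recall that $x\ge a$. If $s<0$ and $v>-V$, then $u>-V$. In that case $\av{\Psi_1}\ge c\av{s_+}$, so $\Pi\le C_ac\le C_a\av{\Psi_1}$. If $r>2R/\Lambda$, then $\Pi\le C_a\le C_a\Psi_2$. The factor $(x_*-x)_+$ is nonincreasing, so its contribution to \eqref{xterm} is nonpositive. Altogether, $\cL\Psi\le C_a\av\Psi$, and Gronwall's inequality gives $\int\av\Psi\dd x=0$.

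Thus $u+c\le-V$ and $r+tV\le R/\Lambda$ a.e. on $\{\rho>0,\ x<x_*\}$. Where also $r>0$, this implies $t\le R/V=x^{1/(4-3\gamma)}$. Since $x$ is continuous and increases in $r$ to $\fm_a>x_*$, the second claim follows.
\end{proof}

\begin{corollary}\label{cor:H}
Under the assumptions of Theorem {\rm\ref{thm:II}}, for a.e. $t$,
\[
\int\av{(v_+^2-x\phi)_+}\dd x\le\frac{2E_0}{\omega_n}+C_{n,\gamma}\,t\int_{x_*}^{\fm+a}y^{-\nu}\dd y,
\]
and the right-hand side is bounded uniformly in $a$.
\end{corollary}

\begin{proof}
In all three cases, $x\ge x_*$ holds ${\rm d}x$-a.e. on $\{u+c>0\}$. Apply \eqref{master} and Lemma \ref{lem:prod}(i) to $\Psi_{1,0}$, and change variables to $y=x(t,r)$. The integral is finite because either $x_*>0$ or $\nu<1$.
\end{proof}

\section{Higher Integrability and Compactness}

In this section, we assume the hypotheses of Theorem \ref{thm:I} with (W), or those of Theorem \ref{thm:II} with (D). By \S3, in both cases,
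\begin{equation}\label{out}
\esssup_{t\le T}\int_{\{r>d\}}\av{v_+^2}\dd x\le C\qquad\text{for all }T,d>0.
\end{equation}
Here and below, $a$ is small, and $C$ may depend on $T,d,D$ but not on $a$. For $0<d<D$, let $\zeta(r)$ equal $0$ for $r\le d$, equal $1$ for $r\ge D$, and be affine in between. Since $d$ is arbitrary, a bound with weight $\zeta$ gives an unweighted bound outside every ball. Double integrals are taken over $(0,T)\times\{r>d\}$ unless otherwise indicated.

The first lemma is a form of the density estimate in \cite{LW,CHWY}. Because $\zeta$ is nondecreasing, it needs only the one-sided bound \eqref{out}.

\begin{lemma}[Higher integrability of the density]\label{lem:dens}
We have $\iint\rho^\gamma\dd x\dd t\le C$. Equivalently, $\iint c^{k}\dd x\dd t\le C$ with $k:=\gamma/\theta>4$.
\end{lemma}

\begin{proof}
For $\Psi=\zeta xv$, \eqref{master} is an equality, and
\[
\cL\Psi=\zeta pA+x\zeta'\Big(u^2+\frac p\rho\Big)+x\zeta\alpha\frac p\rho-x\zeta g\ge\zeta pA-C.
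\]
The integral $\int\zeta xu\dd x$ is bounded above by \eqref{out}, and it is bounded below at $t=0$.
\end{proof}

\begin{lemma}[Higher integrability of the velocity]\label{lem:vel}
We have
\[
\esssup_{t\le T}\int_{\{r>d\}}(u^2+c^2)\dd x+\iint_{\{d<r<D\}}|u|^3\dd x\dd t\le C.
\]
In case {\rm(D)}, moreover, $\sup_a\iint_{\{d<r<D,\,|u|>\ell\}}|u|^3\dd x\dd t\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
There are three steps. Let $Z_\ell=\{r>d,\ |u|+c>\ell\}$ for $\ell\ge0$.

1. \emph{Inward velocities.} Let $\psi=(v_--\ell)_+^2$. The flux $\av{(u+\theta cs)\psi}$ vanishes for $u\ge c$, is at most $Cc^3\one_{Z_\ell}$ for $|u|<c$, and is nonpositive for $u\le-c$. For $u<-2(c+\ell)$, it is at most $-\frac18|u|^3$. Also,
\[
\partial_v(\psi-u\psi')=2(cs+\ell)\one_{\{v<-\ell\}},
\]
so $|\av{s(\psi-u\psi')}|\le Cc(c+\ell)\one_{Z_\ell}$ for $r>d$. Therefore
\begin{equation}\label{inward}
\cL(\zeta\psi)\le-\tfrac18\zeta'|u|^3\one_{\{u<-2(c+\ell)\}}+C\zeta\av\psi+C(1+c^3+c^2\ell)\one_{Z_\ell}.
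\end{equation}
For $\ell=0$, Gronwall's inequality and Lemma \ref{lem:dens} bound $\int\zeta\av{v_-^2}\dd x$. With \eqref{out}, this gives the asserted energy bound.

It follows that $\iint\one_{Z_\ell}\dd x\dd t\le C\ell^{-2}$. By H\"older's inequality and Lemma \ref{lem:dens},
\begin{equation}\label{tail}
\iint(1+c^3+c^2\ell)\one_{Z_\ell}\dd x\dd t\le C\big(\ell^{-2}+\ell^{-2+6/k}+\ell^{-1+4/k}\big)\longrightarrow0\quad\text{as }\ell\to\infty.
\end{equation}
The initial value of $\int\av\psi\dd x$ also tends to zero uniformly in $a$, since $E_0<\infty$. If $-2(c+\ell)\le u<-4\ell$, then $|u|\le4c$. Thus \eqref{inward}--\eqref{tail} give
\[
\sup_a\iint_{\{d<r<D,\,u<-4\ell\}}|u|^3\dd x\dd t\longrightarrow0\quad\text{as }\ell\to\infty.
\]

2. \emph{Outward velocities in case} (D). Let $\ell^2\ge(\fm+1)\phi(d)$ and $\Psi=\Psi_{1,-\ell^2}$. As in Step 1, for $r>d$,
\[
\av{(u+\theta cs)\Psi}\ge\tfrac18u^3\one_{\{u>2(c+2\ell)\}}-Cc^3\one_{Z_\ell}.
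\]
Since $h\ge\ell^2$, Lemma \ref{lem:prod}(i) yields
\[
\cL\big((1-\zeta)\Psi\big)\le-\tfrac18\zeta'u^3\one_{\{u>2(c+2\ell)\}}+Cc^3\one_{Z_\ell}+Cx^{-\nu}\one_{\{x_*\le x\le C\ell^{-\delta/(\gamma-1)}\}}.
\]
As $\ell\to\infty$, the integrals of the last two terms over $(0,T)\times\R$ tend to zero uniformly in $a$, and so does the initial value of $\int\av\Psi\dd x$. We conclude as in Step 1.

3. \emph{Outward velocities in case} (W). The function $\Psi_E-\frac12\zeta v_+^2$, with $\Psi_E$ from \eqref{PsiE}, is convex in $v$. Its integral is bounded by Lemmas \ref{lem:subJeans}--\ref{lem:well}. Since $\cL\Psi_E=0$, \eqref{master} gives $\iint\cL(\zeta v_+^2)\dd x\dd t\le C$. With $\Gamma\ge0$ from \eqref{Gamma},
\begin{align*}
\cL(\zeta v_+^2)&=\zeta'\av{(u+\theta cs)v_+^2}-2\zeta g\av{v_+}+\zeta\alpha\theta c\,\Gamma\\
&\ge\zeta'\big(\tfrac18u^3\one_{\{u>2c\}}-Cc^3\big)-C\zeta\av{v_+}.
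\end{align*}
Lemma \ref{lem:dens} and \eqref{out} complete the proof.
\end{proof}

\begin{proposition}[The limit $a\to0$]\label{prop:limit}
Along a sequence $a\to0$, $(\rho^a,\rho^au^a)\to(\rho,\rho u)$ a.e. in $(0,\infty)^2$, and $x^a\to x$ locally uniformly in $[0,\infty)\times(0,\infty)$. With $\mu(t):=x(t,0+)$, the limit satisfies Definition {\rm\ref{def:entropy}}, except possibly for the monotonicity and right-continuity of $\mu$. In case {\rm(D)}, it also satisfies the local energy inequality.
\end{proposition}

\begin{proof}
1. Let $\psi\in C^1$ be convex with bounded derivative. Taking $\Psi=\varphi(t,r)\psi(v)$ in \eqref{master} shows that the approximate solutions satisfy \eqref{entropy} in $r>a$. By Lemma \ref{lem:vel}, $\eta^\psi$, $q^\psi$, and $S^\psi$ are bounded in $L^1_{\rm loc}$. Hence $\partial_t\eta^\psi+\partial_rq^\psi$ is a locally bounded measure.

Every $\psi\in C_0^2$ is a difference of two such functions, and it satisfies $|\eta^\psi|+|q^\psi|\le C_\psi\rho$ by \cite[Lemma 2.1]{CP}. For such $\psi$, Lemma \ref{lem:dens} shows that $\partial_t\eta^\psi+\partial_rq^\psi$ is also bounded in $W^{-1,\gamma+1}_{\rm loc}$. Lemma \ref{lem:Murat} and Theorem \ref{thm:CP} give the a.e. convergence. By Fatou's lemma, the limit momentum vanishes a.e. on the vacuum, and Definition \ref{def:entropy}(i) holds.

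2. For $t\le T$ and $r>d$, the derivative $x^a_r=\rho^ar^{n-1}$ is bounded in $L^\infty_tL^\gamma_{\rm loc}$, and $x^a_t=-\rho^au^ar^{n-1}$ is bounded in $L^\infty_tL^1$. Thus $x^a$ is locally equicontinuous. A subsequence converges to a function $x$ with $x_r=\rho r^{n-1}$, $x_t=-\rho ur^{n-1}$, and $x(0,r)=\fm-\int_r^\infty\rho_0z^{n-1}\dd z$. For $R\ge1$, the bound on $x_t$ gives $x(t,2R)\ge x(0,R)-C/R$. Hence $x(t,\infty)=\fm$.

3. If $G(u,c)$ is continuous with compact support, then $\rho^aG(u^a,c^a)\to\rho G(u,c)$ boundedly a.e. By Lemmas \ref{lem:dens}--\ref{lem:vel}, the convergence holds in $L^1_{\rm loc}$ for all continuous $G$ with $|G|\le C(1+u^2+c^3)$. In case (D), it also holds if $|G|\le C(1+|u|^3+c^3)$. We may therefore pass to the limit in \eqref{entropy}, in case (D) also for $\psi=\frac12v^2$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:I}}

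Take the limit given by Proposition \ref{prop:limit} in case (W).

1. The uniform energy bound and H\"older's inequality give $x^a(t,r)\le a^n+Cr^{n(1-1/\gamma)}$. Hence $\mu\equiv0$, and the limit is an entropy solution. By Fatou's lemma, $\cT+\cU+\cW$ is bounded uniformly in time.

2. Let $d\in(0,1)$. By Lemma \ref{lem:energy}, together with Lemma \ref{lem:subJeans} in case (a) or \eqref{core} in case (b),
\[
\omega_n\int_d^\infty\eta^*(\rho^a,u^a)\,r^{n-1}\dd r-\frac{\omega_n}{2}\int_d^\infty(x^a)^2r^{1-n}\dd r\le\cE_0^a+C(d+a^2)
\]
for a.e. $t$. Let $a\to0$, using Fatou's lemma in the first integral and dominated convergence in the second. Then let $d\to0$. This gives $\cT+\cU-\cW\le\cE_0$.

3. It remains to include the origin in the weak formulation. The Poisson equation holds in $\R^n$ because $\mu\equiv0$. For the other two equations, we integrate the test functions over spheres, as in \cite{CHWY}.

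Since $x(t,0)=0$ and $x_t=-\rho ur^{n-1}\in L^\infty_tL^1(0,\infty)$, every $\varphi\in C_0^2([0,\infty)^2)$ satisfies
\[
\iint(\rho\varphi_t+\rho u\varphi_r)r^{n-1}\dd r\dd t=-\iint(x\varphi_r)_t\dd r\dd t=-\int\rho_0\varphi(0,r)r^{n-1}\dd r.
\]
This is the continuity equation in $\R^n$.

For a vector test function $\boldsymbol\psi$, set $\varphi(t,r)=\int_{|\boldsymbol\omega|=1}\boldsymbol\omega\cdot\boldsymbol\psi(t,r\boldsymbol\omega)\dd\boldsymbol\omega$. Then $|\varphi|\le Cr$, and the momentum equation in $\R^n$ reads
\[
\iint\Big(\rho u\varphi_t+(\rho u^2+p)\varphi_r+\frac{n-1}{r}p\varphi-\rho\Phi_r\varphi\Big)r^{n-1}\dd r\dd t+\int\rho_0u_0\varphi(0,r)r^{n-1}\dd r=0.
\]
By \eqref{entropy}, this identity holds for $\varphi\chi(r/d)$, where $\chi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The term containing $\chi'$ is at most $C\iint_{\{r<2d\}}(\rho u^2+p)r^{n-1}\dd r\dd t$, which tends to zero with $d$. The other terms converge by dominated convergence, since Fubini's theorem gives
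\begin{equation}\label{virialW}
\omega_n\int_0^\infty\rho\Phi_r\,r^n\dd r=(n-2)\cW.
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:II}}

Take the limit given by Proposition \ref{prop:limit} in case (D). Estimate \eqref{Hbound} follows from Corollary \ref{cor:H} and Fatou's lemma. The lower bound for $\mu$ in case (c) follows from Lemma \ref{lem:cusp}. It remains to prove that $\mu$ is nondecreasing. Right-continuity then follows, because $\mu=\inf_{r>0}x(\cdot,r)$ is upper semicontinuous.

Fix $\ve>0$ such that $y^{-\nu-C_1\ve}$ is integrable on $(x_*,\fm+1)$, and let $f$ be as in Lemma \ref{lem:prod}(ii). For $b>0$,
\[
(b-2x\phi)_+\le\Psi_{2,b}\le(b-x\phi)_++(v_+^2-x\phi)_+.
\]
By Lemma \ref{lem:prod}(ii) and Corollary \ref{cor:H}, the approximate solutions satisfy, for a.e. $t_1<t_2\le T$,
\[
\int f\,(b-2x\phi)_+\dd x\,\Big|_{t=t_2}\le\int f\,(b-x\phi)_+\dd x\,\Big|_{t=t_1}+C,
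\]
with $C$ independent of $a$ and $b$. On the left, keep only the region $r>d$. On the right, the region $r<d'$ contributes only where $x<b/\phi(d')$. After division by $b$, we obtain
\[
\Big(1-\frac{2\fm_a\phi(d)}{b}\Big)\int_{x^a(t_2,d)}^{\fm_a}f(y)\dd y\le\int_{x^a(t_1,d')}^{\fm_a}f(y)\dd y+\frac{2b}{\phi(d')}+\frac Cb.
\]
By continuity, this holds for all $0\le t_1<t_2\le T$. Let $a\to0$, $d'\to0$, $b\to\infty$, and $d\to0$, in this order. We find that $\int_{\mu(t_2)}^{\fm}f\le\int_{\mu(t_1)}^{\fm}f$. Since $f\ge1$, it follows that $\mu(t_1)\le\mu(t_2)$. \qed

\subsection{Proof of Proposition \ref{prop:non}}

Suppose that a global finite-energy solution exists. Let $\xi_R=\min\{r,(2R-r)_+\}$. The continuity equation gives
\[
\Big|\frac{\rm d}{{\rm d}t}\int\rho\xi_R^2\dd\mathbf x\Big|\le2(2\cT)^{1/2}\Big(\int\rho\xi_R^2\dd\mathbf x\Big)^{1/2}.
\]
Hence $I(t)=\frac12\int\rho|\mathbf x|^2\dd\mathbf x$ is locally bounded. Test the equations with cut-offs of $|\mathbf x|^2$ and $\mathbf x$, and use \eqref{virialW}. In the sense of distributions,
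\[
I''=2\cT+n(\gamma-1)\cU-(n-2)\cW\le(n-2)\cE_0<0,
\]
because $2\le n-2$ and $n(\gamma-1)\le n-2$. This contradicts $I\ge0$ on $(0,\infty)$.

For the last claim, let $\varrho\ge0$ be a nonzero radial function in $C_0^\infty$. Multiplying it by a large constant, we may assume $\cW(\varrho)>\cU(\varrho)$, since $\gamma<2$. Take $u_0=0$ and $\rho_0=\xi^{-\frac2{2-\gamma}}\varrho(\mathbf x/\xi)$. Both $E_0$ and $\cW_0$ are proportional to $\xi^{\frac{2n-(n+2)\gamma}{2-\gamma}}$, and $M$ is proportional to $\xi^{\frac{\delta}{2-\gamma}}$. Thus $\cE_0<0$, and all three quantities tend to zero with $\xi$ if $\gamma<\gamma_E$. \qed

\appendix
\section{Results on Isentropic Gas Dynamics and Compensated Compactness}

The first result is the existence theorem for bounded vanishing viscosity solutions; see Lions-Perthame-Souganidis \cite{LPS} and the references there. The convexity statement is from \cite{LPT}.

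\begin{theorem}\label{thm:LPS}
Let $\rho_0\ge0$ and $|u_0|+\rho_0^\theta\le B$ on $\R$. Then the system
\[
\rho_t+(\rho u)_r=0,\qquad(\rho u)_t+(\rho u^2+p)_r=0
\]
has a global weak solution with these data such that $|u|+\rho^\theta\le B$. For every convex $\psi$, it satisfies $\partial_t\eta^\psi+\partial_rq^\psi\le0$, with the initial data included, and $\eta^\psi$ is a convex function of $(\rho,\rho u)$.
\end{theorem}

The second is the $L^p$ compactness framework of Chen-Perepelitsa \cite[\S\S5--7]{CP}, which extends that of LeFloch-Westdickenberg \cite{LW}; see also \cite[\S2]{CHLWW}.

\begin{theorem}\label{thm:CP}
Let $J\subset\R$ be an open interval and $\Omega=(0,T)\times J$. Let $(\rho^k,u^k)$ be a sequence with $\rho^k\ge0$ such that
\begin{enumerate}
\item[(i)] $(\rho^k)^{\gamma+1}+\rho^k|u^k|^3$ is bounded in $L^1_{\rm loc}(\Omega)$;
\item[(ii)] for every $\psi\in C_0^2(\R)$, $\partial_t\eta^\psi(\rho^k,u^k)+\partial_rq^\psi(\rho^k,u^k)$ is precompact in $H^{-1}_{\rm loc}(\Omega)$.
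\end{enumerate}
Then a subsequence of $(\rho^k,\rho^ku^k)$ converges a.e. in $\Omega$.
\end{theorem}

\begin{lemma}[Murat \cite{Murat}]\label{lem:Murat}
A sequence of distributions that is locally bounded in the space of measures and bounded in $W^{-1,q}_{\rm loc}(\Omega)$ for some $q>2$ is precompact in $H^{-1}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Bondi} Bondi H. On spherically symmetrical accretion, \textit{Mon. Not. R. Astron. Soc.} \textbf{112} (1952), 195--204.

\bibitem{CHT} Cao G.; Huang F.; Tang G. Radial pressureless Euler flow: structure and stability of absorption at the origin, arXiv:2610.16436, 2026.

\bibitem{CCCY} Carrillo J. A.; Charles S. R.; Chen G.-Q.; Yuan D. Nonlinear stability and instability of finite-energy solutions of the compressible Euler-Riesz equations with general pressure laws, arXiv:2607.26782, 2026.

\bibitem{CL} Chen G.; Lin Z. Collapse of white dwarfs above the Chandrasekhar mass, arXiv:2609.34075, 2026.

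\bibitem{CHWY} Chen G.-Q.; He L.; Wang Y.; Yuan D. Global solutions of the compressible Euler-Poisson equations with large initial data of spherical symmetry, \textit{Comm. Pure Appl. Math.} \textbf{77} (2024), 2947--3025.

\bibitem{CHLWW} Chen G.-Q.; Huang F.; Li T.; Wang W.; Wang Y. Global finite-energy solutions of the compressible Euler-Poisson equations for general pressure laws with large initial data of spherical symmetry, \textit{Commun. Math. Phys.} \textbf{405} (2024); arXiv:2305.12615.

\bibitem{CP} Chen G.-Q.; Perepelitsa M. Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow, \textit{Comm. Pure Appl. Math.} \textbf{63} (2010), 1469--1504.

\bibitem{CCL} Cheng M.; Cheng X.; Lin Z. Expanding solutions near unstable Lane-Emden stars, \textit{Commun. Math. Phys.} (2025); arXiv:2305.10218.

\bibitem{DLYY} Deng Y.; Liu T.-P.; Yang T.; Yao Z. Solutions of Euler-Poisson equations for gaseous stars, \textit{Arch. Ration. Mech. Anal.} \textbf{164} (2002), 261--285.

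\bibitem{DCL} Ding X.; Chen G.-Q.; Luo P. Convergence of the fractional step Lax-Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics, \textit{Commun. Math. Phys.} \textbf{121} (1989), 63--84.

\bibitem{GW} Goldreich P.; Weber S. Homologously collapsing stellar cores, \textit{Astrophys. J.} \textbf{238} (1980), 991--997.

\bibitem{GHJ} Guo Y.; Had\v zi\'c M.; Jang J. Continued gravitational collapse for Newtonian stars, \textit{Arch. Ration. Mech. Anal.} \textbf{239} (2021), 431--552.

\bibitem{GHJS} Guo Y.; Had\v zi\'c M.; Jang J.; Schrecker M. Gravitational collapse for polytropic gaseous stars: self-similar solutions, \textit{Arch. Ration. Mech. Anal.} \textbf{246} (2022), 957--1066.

\bibitem{HJ} Had\v zi\'c M.; Jang J. A class of global solutions to the Euler-Poisson system, \textit{Commun. Math. Phys.} \textbf{370} (2019), 475--505.

\bibitem{HLY} Huang F.; Li T.; Yuan D. Global entropy solutions to multi-dimensional isentropic gas dynamics with spherical symmetry, \textit{Nonlinearity} \textbf{32} (2019); arXiv:1711.04430.

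\bibitem{LW} LeFloch P. G.; Westdickenberg M. Finite energy solutions to the isentropic Euler equations with geometric effects, \textit{J. Math. Pures Appl.} \textbf{88} (2007), 389--429.

\bibitem{LPS} Lions P.-L.; Perthame B.; Souganidis P. E. Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \textit{Comm. Pure Appl. Math.} \textbf{49} (1996), 599--638.

\bibitem{LPT} Lions P.-L.; Perthame B.; Tadmor E. Kinetic formulation of the isentropic gas dynamics and $p$-systems, \textit{Commun. Math. Phys.} \textbf{163} (1994), 415--431.

\bibitem{Makino} Makino T. On the spherically symmetric motion of self-gravitating isentropic gas surrounding a solid ball, \textit{Nonlinear Evolutionary Partial Differential Equations}, pp. 543--546, AMS, Providence, 1997.

\bibitem{Murat} Murat F. L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, \textit{J. Math. Pures Appl.} \textbf{60} (1981), 309--322.

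\bibitem{NR} Nedeljkov M.; Ru\v zi\v ci\'c S. Spherically symmetric collapsing solution in the form of shadow wave, arXiv:2508.12492, 2025.

\bibitem{Shu} Shu F. H. Self-similar collapse of isothermal spheres and star formation, \textit{Astrophys. J.} \textbf{214} (1977), 488--497.

\bibitem{Tsuge} Tsuge N. Global $L^\infty$ solutions of the compressible Euler equations with spherical symmetry, \textit{J. Math. Kyoto Univ.} \textbf{46} (2006), 457--524.

\bibitem{Xiao} Xiao J.-J. Global weak entropy solutions to the Euler-Poisson system with spherical symmetry, \textit{Math. Models Methods Appl. Sci.} \textbf{26} (2016), 1689--1734.

\end{thebibliography}

\end{document}
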